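\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The Iterated Newton Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en proved that the coefficients of a polynomial with only negative
zeros are infinitely log-concave. We treat the normalized coefficients that
occur in the stronger inequalities of Newton and Tur\'an. We show that there is
an absolute constant $C$ such that Newton's inequality at an index $k$, with
relative margin $C/\min(k,n-k)^2$, implies all the iterated Newton inequalities
at $k$. The order of this margin is best possible. We also show that the
normalized coefficients are infinitely log-concave once the polynomial has an
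absolute number of zeros at the origin and at infinity. In particular, the
iterated Tur\'an inequalities of Craven and Csordas hold to all orders for every
function that vanishes at the origin to a sufficiently high absolute order. The
proofs rest on a local form of Newton's inequality, which comes from a maximum
principle for Toeplitz minors. We end with a conjecture on these minors.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that Newton's inequalities can be iterated any
number of times unless they are very close to equalities. For a sequence
$a=\{a_i\}_{0\le i\le n}$, extended by zeros, let
\[
(\LL a)_i=a_i^2-a_{i-1}a_{i+1}.
\]
The sequence is \emph{infinitely log-concave} if $\LL^ja$ is nonnegative for
every $j\ge0$. Boros and Moll \cite{BM} introduced this notion and conjectured
that it holds for the coefficients $d_i(m)$ of the polynomials attached to their
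quartic integral. Kauers and Paule \cite{KP} proved that these coefficients are
log-concave, and Chen and Xia \cite{CX} proved that they are ratio monotone. The
conjecture was recently settled by Xie and Zhang \cite{XZ}.

We call a sequence $e=\{e_i\}_{0\le i\le n}$ \emph{real-rooted} if its terms are
positive and $\sum e_iz^i$ has only real zeros. The basic general result on
infinite log-concavity, which is also used in \cite{XZ}, is due to Br\"and\'en
\cite{Br}.

\begin{theorem}[Br\"and\'en]\label{branden}
If $e$ is real-rooted, then so is $\LL e$.
\end{theorem}

A real-rooted sequence is more than log-concave. By Newton's inequalities, the
means $E_i=e_i/\binom ni$ are log-concave as well. The counterpart for entire
functions concerns the class $\mathcal{LP}^+$ of locally uniform limits of
polynomials with nonnegative coefficients and only real zeros. If
$\sum\gamma_iz^i/i!\in\mathcal{LP}^+$, then $\gamma$ is log-concave, and these
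are the Tur\'an inequalities. Theorem \ref{branden} does not apply to $E$ or to
$\gamma$, whose generating functions usually have nonreal zeros.

Craven and Csordas \cite{CC} asked whether the \emph{iterated Tur\'an
inequalities}
\begin{equation}\label{turan}
(\LL^j\gamma)_k\ge0,\qquad 1\le j\le k,
\end{equation}
hold; see also \cite[Section 8]{Br}. They proved \eqref{turan} for $j=2$, and
for $j=3$ when $\gamma_0=\gamma_1=0$. This led Br\"and\'en to conjecture that
$\sum d_i(m)z^i/(i+2)!$ has only real zeros. Chen, Dou and Yang \cite{CDY} proved
this, and so obtained the $3$-log-concavity of the Boros-Moll sequences. We know
of no published extension of the theorem of Craven and Csordas beyond the third
iterate. Iterates of all orders have lately been controlled for particular
sequences, by analytic estimates together with computer verification. Liu and Mao
\cite{LM} did this for the Taylor coefficients of the Riemann $\xi$-function, and
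Xie, Zhang and Zhang \cite{XZZ} for five combinatorial families.

Our two main results hold for all real-rooted sequences. The first says that one
inequality, with a small margin, implies all the others.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $e$ be
real-rooted, let $E_i=e_i/\binom ni$, let $0<k<n$, and put $m=\min(k,n-k)$. If
\begin{equation}\label{margin}
E_k^2-E_{k-1}E_{k+1}\ge \frac{C}{m^2}\,E_k^2,
\end{equation}
then $(\LL^jE)_k>0$ for all $1\le j\le m$.
\end{theorem}

The range $j\le m$ consists of the iterates that do not involve the extension by
zeros, as in \eqref{turan}. The second result covers all indices and all
iterates. For integers $\alpha$ and $\beta$, the sequence \eqref{padded} below is
proportional to the sequence of nonzero means of a polynomial with $\alpha$ zeros
at the origin and $\beta$ zeros at infinity.

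\begin{theorem}\label{global}
There is an absolute positive integer $c$ with the following property. If $e$ is
real-rooted and $\alpha,\beta\ge c$ are real, then the sequence
\begin{equation}\label{padded}
a_i=\Gamma(i+\alpha+1)\,\Gamma(n-i+\beta+1)\,e_i,\qquad 0\le i\le n,
\end{equation}
is infinitely log-concave, and all its iterates are positive on $0\le i\le n$.
\end{theorem}

The infinite log-concavity of $e$ itself is the limiting case
$\alpha,\beta\to\infty$. Both proofs use a sharp quantitative form of Theorem
\ref{branden}. For $0<i<n$ let
\[
x_i(a)=\frac{a_{i-1}a_{i+1}}{a_i^2},\qquad
\sigma_i(a)=\frac{x_i(a)}{1-x_i(a)},
\]
and let $x_i(a)=\sigma_i(a)=0$ for all other integers $i$. In this notation,
Newton's inequality reads $\sigma_k(e)\le k(n-k)/(n+1)$.

\begin{theorem}\label{halving}
If $e$ is real-rooted, then $\sigma_k(\LL e)\le\frac12\sigma_k(e)$ for all $k$.
The constant $\frac12$ is best possible.
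\end{theorem}

As consequences of Theorems \ref{main} and \ref{global}, we obtain the iterated
Tur\'an inequalities of all orders under simple hypotheses, and a version of all
orders of Alexandrov's inequality for two matrices.

\begin{corollary}\label{corLP}
Let $\sum\gamma_iz^i/i!\in\mathcal{LP}^+$.
\begin{enumerate}
\item[(i)] If $k\ge1$ and
$\gamma_k^2-\gamma_{k-1}\gamma_{k+1}>C\gamma_k^2/k^2$, then \eqref{turan} holds
at $k$.
\item[(ii)] If $\gamma_0=\cdots=\gamma_{c-1}=0$, then $\gamma$ is infinitely
log-concave.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{corMD}
Let $A$ and $B$ be positive semidefinite $N\times N$ matrices of rank at most
$N-c$. Then the mixed discriminants $D_i$, defined by
$\det(A+zB)=\sum\binom NiD_iz^i$, form an infinitely log-concave sequence.
\end{corollary}

Taking $e_i=\binom ni$ in Theorem \ref{global}, we also see that every
beta-binomial distribution with parameters at least $c+1$ is infinitely
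log-concave.

Two examples show that the hypotheses are needed. Let $k\ge2$, and regard
$z(1+z)^{2k-2}$ as a limit of polynomials of degree $2k$ with negative zeros. Up
to a positive factor,
\[
E_{k+t}=k^2-t^2,\qquad (\LL E)_{k+t}=2k^2+2t^2-1\quad(|t|\le1),\qquad
(\LL^2E)_k=-8k^2.
\]
Here the relative margin at $k$ is $2/k^2-1/k^4$. Hence the order $m^{-2}$ in
\eqref{margin} cannot be lowered. Next take $e=(1,2,1)$ and $\alpha=\beta$. The
sequence \eqref{padded} is proportional to $(1,t,1)$ with
$t=2(\alpha+1)/(\alpha+2)$, and $\LL$ replaces $t$ by $t^2-1$. So it is
infinitely log-concave exactly when $\alpha\ge1+\sqrt5$. For $\alpha=2$ we get
\[
(2,3,2)\mapsto(4,5,4)\mapsto(16,9,16)\mapsto(256,-175,256).
\]

The constants $C$ and $c$ are effective, but our proof makes them very large and
we have not computed them. We make no claim about \eqref{turan} outside the
cases of Corollary \ref{corLP}. The paper ends with a conjecture that extends
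Theorem \ref{halving} to Toeplitz minors of every order.

\section{Recurrence Relations}

We begin with the recurrences for the ratios $x_i$. For $0\le i\le n$ we have
$(\LL a)_i=a_i^2(1-x_i(a))$. It follows that
\begin{equation}\label{Phi}
x_i(\LL a)=\Phi\bigl(x_{i-1}(a),x_i(a),x_{i+1}(a)\bigr),\qquad
\Phi(x,y,z)=\frac{y^2(1-x)(1-z)}{(1-y)^2},
\end{equation}
whenever the three ratios are defined and $x_i(a)\ne1$. As long as the iterates
at $i$ are positive, we also have
\begin{equation}\label{product}
2^{-J}\log(\LL^Ja)_i=\log a_i+\sum_{j<J}2^{-j-1}\log\bigl(1-x_i(\LL^ja)\bigr).
\end{equation}
Multiplying $a_i$ by $AB^i$, with $A,B>0$, changes neither the ratios nor the
signs of the iterates. We write $\Delta^2f(t)=f(t-1)-2f(t)+f(t+1)$.

Now let $e$ be real-rooted, with $\sum e_iz^i=\prod_{\nu=1}^n(1+y_\nu z)$. For
$r\ge1$ let $T_r(t)=\det(e_{t+i-j})_{1\le i,j\le r}$, and let $T_0(t)=1$. By the
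dual Jacobi-Trudi identity \cite[Chapter 7]{St}, $T_r(t)$ is the Schur function
$s_{(r^t)}(y_1,\dots,y_n)$ for $0\le t\le n$, and so it is positive. It vanishes
for other $t$ when $r\ge1$. Put
\[
X(t,r)=\frac{T_r(t-1)T_r(t+1)}{T_r(t)^2},\qquad 0\le t\le n,\quad r\ge0.
\]
Thus $X(t,0)=1$ and $X(t,1)=x_t(e)$. The Desnanot-Jacobi identity gives
$1-X(t,r)=T_{r-1}(t)T_{r+1}(t)/T_r(t)^2$ for $r\ge1$. Hence
\begin{equation}\label{Ysystem}
\Delta_r^2\log X=\Delta_t^2\log(1-X),\qquad 0<t<n,\quad r\ge1,
\end{equation}
since both sides equal $\Delta_r^2\Delta_t^2\log T_r(t)$.

We treat \eqref{Ysystem} as an elliptic equation and argue as in Courant's nodal
domain theorem. This gives the following local form of Newton's inequality. The
classical inequality is the case $i=0$, $l=n$, $u\to0^-$, $v\to n^+$.

\begin{theorem}\label{comparison}
Let $e$ be real-rooted, let $u<v$ be real, and put
\[
B(t)=\frac{(t-u)(v-t)}{v-u+1}.
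\]
If $0\le i<k<l\le n$, $\sigma_i(e)<B(i)$ and $\sigma_l(e)<B(l)$, then
$\sigma_k(e)\le B(k)$.
\end{theorem}

\begin{proof}
Suppose that $\sigma_k(e)>B(k)$. The three strict inequalities survive a small
perturbation, so we may assume that $y_1>\cdots>y_n$. Since $B(i)$ and $B(l)$ are
positive, we have $u<i<l<v$. Let $t_0=\max(0,\lfloor u\rfloor)$ and
$t_1=\min(n,\lceil v\rceil)$. Call a lattice point $(t,r)$ \emph{inner} if
$t_0<t<t_1$ and $r\ge1$. Define
\[
Y(t,r)=\frac{(t-u)(v-t)}{(t-u+r)(v-t+r)},\quad\text{so that}\quad
1-Y(t,r)=\frac{r(r+v-u)}{(t-u+r)(v-t+r)}.
\]
The denominators are positive for $t_0\le t\le t_1$ and $r\ge1$, and $Y(t,0)=1$
for $t_0<t<t_1$. These formulas show that $Y$ satisfies \eqref{Ysystem} at the
inner points. Moreover, $X(t,1)-Y(t,1)$ has the sign of $\sigma_t(e)-B(t)$.

Put $F=\log X-\log Y$ and $G=\log(1-Y)-\log(1-X)$. Both have the sign of $X-Y$,
and $\Delta_r^2F+\Delta_t^2G=0$ at the inner points. We claim:

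\smallskip
$(*)$ \emph{If $X-Y$ has a constant strict sign on a finite nonempty set $\Omega$
of inner points, then it has the same strict sign at some neighbor of $\Omega$
outside $\Omega$.}
\smallskip

Indeed, suppose that the sign is positive and that $X\le Y$ at all outside
neighbors. The sum of $\Delta_r^2F$ over a maximal vertical run in $\Omega$
telescopes to two terms of the form $F(\text{outside})-F(\text{inside})$, and
both are negative. The same holds for $\Delta_t^2G$ over a maximal horizontal
run. So the sum of $\Delta_r^2F+\Delta_t^2G$ over $\Omega$ is negative, which is
impossible. The other sign is treated in the same way.

The largest monomial of $s_{(r^t)}$ is $(y_1\cdots y_t)^r$, and the number of
tableaux of shape $(r^t)$ grows polynomially in $r$. Hence $X(t,r)$ decays
exponentially in $r$ for $0<t<n$, whereas $Y(t,r)$ has order $r^{-2}$. Choose
$R\ge2$ so that $X<Y$ at all inner points with $r\ge R$.

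Let $\Omega$ be the connected component of $(k,1)$ in the set of inner points
where $X>Y$. It is finite. By $(*)$, it has a neighbor with $X>Y$ in the column
$t_0$ or in the column $t_1$. Reversing the sequence if necessary, we may assume
that it is the column $t_0$. If $u<0$, then $X=0<Y$ on that column. Therefore
$u\ge0$, and $Y\le0\le X$ on the whole column $t_0$. Also $t_0\le u<i$, so
$(i,1)$ is an inner point.

We now have a lattice path from $(k,1)$ to the column $t_0$ along which $X>Y$ and
$1\le r<R$. In the rectangle $[t_0,t_1]\times[1,R]$ this path separates $(i,1)$
from the row $R$ and from the column $t_1$. Let $\Omega'$ be the component of
$(i,1)$ in the set of inner points where $X<Y$. It does not meet the path, so it
is finite and has no neighbor in the column $t_1$. Its outside neighbors are
inner points, points of the row $0$, or points of the column $t_0$, and $X\ge Y$
at all of them. This contradicts $(*)$.
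\end{proof}

A first consequence is that every real-rooted sequence satisfies
\begin{equation}\label{lipschitz}
|\sigma_{i+1}(e)-\sigma_i(e)|\le1\qquad\text{for all }i.
\end{equation}
To see this, let $0\le i\le n-2$ and $u<i-\sigma_i(e)$. Apply Theorem
\ref{comparison} to the indices $i,i+1,n$ and let $v\to\infty$. Since
$B(t)\to t-u$, we get $\sigma_{i+1}(e)\le i+1-u$, and so
$\sigma_{i+1}(e)\le\sigma_i(e)+1$. This is trivial for the other $i$, and
reversal gives the opposite bound. The inequality \eqref{lipschitz} is equivalent
to a cubic inequality of Hillion and Johnson \cite{HJ}.

\begin{proof}[Proof of Theorem \ref{halving}]
Let $0<k<n$ and write $\sigma_i=\sigma_i(e)$. By \eqref{lipschitz}, there are
$A>\sigma_{k-1}$ and $A'>\sigma_{k+1}$, arbitrarily close to these values, such
that $\theta=(A-A')/2$ lies in $(-1,1)$. Choose $s>0$ with
\[
\frac{(1-\theta^2)s^2-2s-3}{4s}=\frac{A+A'}{2}.
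\]
Then $s>3$. Define $p$ and $q$ by $p+q=s-1$ and $p-q=\theta s$, and take $u=k-p$,
$v=k+q$. A direct computation gives $B(k-1)=A$, $B(k+1)=A'$ and $B(k)=pq/s$. By
Theorem \ref{comparison}, $\sigma_k\le pq/s$. Thus
\[
(1+A)(1+A')=\frac{pq(pq+2s+2)}{s^2}\ge\frac{pq}{s}\Bigl(\frac{pq}{s}+2\Bigr)
\ge\sigma_k(\sigma_k+2).
\]
Passing to the limit and using \eqref{Phi}, we obtain
\[
x_k(\LL e)=\frac{\sigma_k^2}{(1+\sigma_{k-1})(1+\sigma_{k+1})}
\le\frac{\sigma_k}{\sigma_k+2},
\]
which is the assertion. For $e_i=\binom ni$ we have
$\sigma_k(\LL e)/\sigma_k(e)=(n+1)/(2n+4)$, so the constant is best possible.
\end{proof}

\section{Preliminary Inequalities}

In this section $e$ is real-rooted, $0<k<n$, and $\alpha,\beta\ge0$. All
constants implied by $O(\cdot)$ are absolute. Choose $t>0$ so that the numbers
$p_\nu=y_\nu t/(1+y_\nu t)$ have sum $k$, and write
\[
\prod_{\nu=1}^n(1-p_\nu+p_\nu z)=\sum_{i=0}^nw_iz^i .
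\]
Then $w$ is a probability distribution with mean $k$ and variance
\[
V=\sum_\nu p_\nu(1-p_\nu)\le\min(k,n-k).
\]
Since $w_i$ is proportional to $t^ie_i$, we may replace \eqref{padded} by
\[
a_i=\Gamma(i+\alpha+1)\,\Gamma(n-i+\beta+1)\,w_i .
\]

Give mass $1$ to each $p_\nu$, mass $\alpha$ to the point $1$, and mass $\beta$
to the point $0$. The total mass is $N=n+\alpha+\beta$, and the mean is
$\bar p=(k+\alpha)/N$. Denoting the mass of a point $p$ by $\omega_p$, put
\begin{equation}\label{Sdef}
S=\sum_p\omega_p(p-\bar p)^2=\frac1N\sum_{\{p,p'\}}\omega_p\omega_{p'}(p-p')^2 .
\end{equation}
Expanding the square gives
\begin{equation}\label{VplusS}
V+S=\frac{(k+\alpha)(n-k+\beta)}{N}.
\end{equation}
Finally, let
\[
\mu=\frac1V-\frac1{V+S},\qquad Q=\mu V^2=\frac{SV}{S+V}.
\]
Note that $\mu\le1/V$ and $\frac12\min(S,V)\le Q\le\min(S,V)$.

The first two lemmas deal with the case where $V$ is bounded.

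\begin{lemma}\label{bounded}
For every $V_0>0$ there is an $M=M(V_0)$ such that $V\le V_0$ implies
$\sigma_k(e)\le M$.
\end{lemma}

\begin{proof}
Suppose that $V\le V_0$ and $\sigma_k(e)>M$, where $M$ is large in terms of
$V_0$. By \eqref{lipschitz}, $\sigma_i(e)>M/2$ for $|i-k|\le M/2$. These indices
therefore lie in $(0,n)$ and satisfy $x_i(w)\ge\exp(-2/M)$. By Chebyshev's
inequality, there is an $l$ with $|l-k|\le2\sqrt{V_0}$ and
$w_l\ge\eta:=3/(16\sqrt{V_0}+4)$. For $d=\lfloor\sqrt M\rfloor$ we get
\[
w_{l-d}w_{l+d}=w_l^2\prod_{|s|<d}x_{l+s}(w)^{d-|s|}\ge\eta^2\ee^{-2}.
\]
So one of $w_{l\pm d}$ is at least $\eta/\ee$, and
$V_0\ge(d-2\sqrt{V_0})^2\eta/\ee$. This is false for large $M$.
\end{proof}

\begin{lemma}\label{perturb}
For every $M>0$ and every integer $L\ge0$ there are an integer $J$ and a number
$\eta>0$ with the following property. Suppose that $\sigma_k(e)\le M$, and that
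$b$ is a positive sequence on $[0,n]$ with $|x_i(b)-x_i(e)|\le\eta$ for
$|i-k|\le L+J$. Then for $0\le j\le J$ and $i\in[0,n]$ with $|i-k|\le L$,
\[
(\LL^jb)_i>0,\qquad 1-x_i(\LL^jb)\ge\frac1{2(M+|i-k|+1)},\qquad
x_i(\LL^Jb)\le\frac19 .
\]
\end{lemma}

\begin{proof}
By \eqref{lipschitz} and Theorems \ref{branden} and \ref{halving},
\[
\sigma_i(\LL^je)\le2^{-j}(M+|i-k|)\qquad\text{for all }i\text{ and }j.
\]
In particular, $1-x_i(\LL^je)\ge1/(M+|i-k|+1)$. Choose $J\ge0$ with
$2^J\ge10(M+L)$, so that $x_i(\LL^Je)\le1/11$ for $|i-k|\le L$. Let
$\delta=1/(2(M+L+J+1))$, and let $A\ge1$ be a Lipschitz constant for $\Phi$ on
$[0,1-\delta]^3$ in the maximum norm. Take $\eta=A^{-J}\min(\delta,1/100)$.

By \eqref{Phi} and induction on $j\le J$, the ratios $x_i(\LL^jb)$ with
$|i-k|\le L+J-j$ are defined, lie in $[0,1-\delta]$, and differ from
$x_i(\LL^je)$ by at most $A^j\eta$. The assertions follow.
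\end{proof}

We turn to the case where $V$ is large. When $S$ is much smaller than $V$, the
log-concavity of $w$ and the log-convexity of the gamma factors almost cancel.
The second expression in \eqref{Sdef} lets us control what remains, even at
complex indices.

\begin{lemma}\label{saddle}
There are absolute constants $\rho\in(0,1/3)$, $V_1\ge10/\rho$ and $C_1$ such
that the following holds for $V\ge V_1$. There is a holomorphic function $h$ on
the disk $|\zeta-k|<3\rho V$, real on the real axis, with $h(i)=\log a_i$ at the
integers of the disk, such that
\begin{gather}
|h''(\zeta)+\mu|\le\frac{\mu}{20}+\frac{C_1}{V^2}\qquad(|\zeta-k|\le2\rho V),
\label{hsecond}\\
\Bigl|h'(k)-\log\frac{k+\alpha}{n-k+\beta}\Bigr|\le\frac{C_1}{V}.\label{hfirst}
\end{gather}
Moreover, $w_k\ge(8\pi V)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\delta=10^{-2}$, $r=10^{-6}$ and $\rho=r/6$. Put
$F(s)=\prod_\nu(1-p_\nu+p_\nu\ee^s)$, and $\Lambda(s)=\log F(s)$ for
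$|s|\le\delta$. For $p\in[0,1]$ let $p(s)=p\ee^s/(1-p+p\ee^s)$. Then
$\Lambda'=\sum p_\nu(s)$ and $\Lambda''=\sum p_\nu(s)(1-p_\nu(s))$. We have
\[
p(s)-p'(s)=(p-p')\,\theta_{p,p'},\qquad p(s)(1-p(s))=p(1-p)\,\theta_{p,p},
\]
where $p'$ is another point of $[0,1]$ and
\[
\theta_{p,p'}=\frac{\ee^s}{(1-p+p\ee^s)(1-p'+p'\ee^s)}.
\]
For $|s|\le\delta$ these factors satisfy $|\theta-1|\le4|s|$ and
$|\theta^2-1|\le7|s|$. Let $S(s)$ be the last sum in \eqref{Sdef} with each $p$
replaced by $p(s)$. Since $V$ and $S$ are sums of nonnegative terms, we obtain
\begin{equation}\label{relative}
|\Lambda''(s)-V|\le4|s|V,\qquad |S(s)-S|\le7|s|S .
\end{equation}
The identity \eqref{VplusS} is algebraic, and so it gives
\begin{equation}\label{complexVS}
\Lambda''(s)+S(s)=\frac{(\Lambda'(s)+\alpha)(n-\Lambda'(s)+\beta)}{N}.
\end{equation}

Let $|\zeta-k|<rV/2=3\rho V$. By \eqref{relative},
$|\Lambda'(s)-k-Vs|\le2|s|^2V$. Rouch\'e's theorem shows that $\Lambda'(s)=\zeta$
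has a unique solution $s_\zeta$ in $|s|<r$. It is holomorphic in $\zeta$ and real
for real $\zeta$. Put $\Psi(\zeta)=\Lambda(s_\zeta)-\zeta s_\zeta$. Then
$\Psi'=-s_\zeta$, $\Psi''=-1/\Lambda''(s_\zeta)$ and $|\Psi|\le2r^2V$.

The entire function
\[
W(\zeta)=\frac1{2\pi\ii}\int_{-\pi\ii}^{\pi\ii}F(s)\ee^{-\zeta s}\,ds
\]
is real on the real axis and satisfies $W(i)=w_i$. Move the path to the polygon
with vertices $-\pi\ii$, $\xi-\pi\ii$, $\xi+\pi\ii$, $\pi\ii$, where
$\xi=\operatorname{Re}s_\zeta$. On the part $s=s_\zeta+\ii\tau$,
$|\tau|\le\delta/2$, Taylor's formula and \eqref{relative} give
\[
\Lambda(s)-\zeta s=\Psi(\zeta)-\tfrac12V\tau^2(1+\epsilon(\tau)),\qquad
|\epsilon(\tau)|\le0.04 .
\]
For $y\ge0$ we have $|\ee^{-y(1+\epsilon)}-\ee^{-y}|\le0.04\,y\,\ee^{-0.96y}$.
Hence, for large $V$, this part contributes $(2\pi V)^{-1/2}\ee^{\Psi(\zeta)}$
with relative error at most $1/10$.

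On the rest of the path, $s=\xi'+\ii\tau$ with $|\xi'|\le r$ and
$\delta/3\le|\tau|\le\pi$. From
$|1-p+p\ee^{\ii\tau}|^2=1-2p(1-p)(1-\cos\tau)$ we get
\[
|F(s)|\le\exp\bigl(\Lambda(\xi')-\Lambda''(\xi')(1-\cos\tau)\bigr)
\le\exp\bigl(\Lambda(\xi')-5rV\bigr).
\]
Since $|\Lambda(\xi')-k\xi'|\le r^2V$ and $|(\zeta-k)s|\le2rV$, the integrand is
at most $|\ee^{\Psi(\zeta)}|\ee^{-2rV}$ in modulus. Therefore, for large $V$,
\[
W(\zeta)=(2\pi V)^{-1/2}\ee^{\Psi(\zeta)}(1+\epsilon_1(\zeta)),\qquad
|\epsilon_1(\zeta)|\le\tfrac12 .
\]
As $\Psi(k)=0$, this proves the bound for $w_k$.

Now let $h(\zeta)=\log\Gamma(\zeta+\alpha+1)+\log\Gamma(n-\zeta+\beta+1)+\log
W(\zeta)$. Both $k+\alpha$ and $n-k+\beta$ are at least $V$. So Stirling's
formula gives $h=H+O(1)$ on the disk, where
\[
H(\zeta)=\Psi(\zeta)+(\zeta+\alpha)\log(\zeta+\alpha)
+(n-\zeta+\beta)\log(n-\zeta+\beta)+H_0
\]
and $H_0$ does not depend on $\zeta$. We have
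$H'(k)=\log\frac{k+\alpha}{n-k+\beta}$. By \eqref{complexVS},
\[
-H''(\zeta)=\frac1{\Lambda''(s_\zeta)}-\frac{N}{(\zeta+\alpha)(n-\zeta+\beta)}
=\frac{S(s_\zeta)}{\Lambda''(s_\zeta)\bigl(\Lambda''(s_\zeta)+S(s_\zeta)\bigr)}.
\]
Thus $|H''+\mu|\le\mu/20$ by \eqref{relative}. Cauchy's estimates for $h-H$ give
\eqref{hsecond} and \eqref{hfirst}.
\end{proof}

The next lemma follows the iteration on shrinking disks. This device is due to
Liu and Mao \cite{LM} and to Xie, Zhang and Zhang \cite[Section 2]{XZZ}. We
include a proof of the version that we need.

\begin{lemma}\label{doubling}
There is an absolute constant $Q_0\ge V_1$ with the following property. Suppose
that $Q\ge Q_0$, and let $J$ be the least integer with $2^J\mu\ge3$. Then for
$0\le j\le J$ and $|i-k|\le\rho V/2$,
\[
(\LL^ja)_i>0,\qquad 1-x_i(\LL^ja)\ge\frac\mu2,\qquad x_i(\LL^Ja)\le\frac19 .
\]
Moreover,
\begin{equation}\label{slope}
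\log\frac{1-x_{k+1}(\LL^ja)}{1-x_{k-1}(\LL^ja)}=O(1/V),\qquad 0\le j\le J.
\end{equation}
\end{lemma}

\begin{proof}
Note that $V\ge Q\ge V_1$ and $\mu\le1$. Let $R_0=\rho V$ and
$\varphi_0=-\Delta^2h$. We use the formula
\begin{equation}\label{average}
\Delta^2g(\zeta)=\int_{-1}^1(1-|s|)\,g''(\zeta+s)\,ds .
\end{equation}
If $Q_0$ is large, then $R_0\ge110\mu^{-1/2}$, and \eqref{hsecond} gives
$|\varphi_0-\mu|\le\mu/8$ on $|\zeta-k|<R_0$. Put
\[
\mu_j=2^j\mu,\qquad d_j=4\mu^{-1/2}2^{-j/4},\qquad R_{j+1}=R_j-2d_j .
\]
Then $d_j\ge1$ for $j<J$. Also $2\sum d_j<51\mu^{-1/2}$, so $R_j>R_0/2+1$ for all
$j$. Define
\[
g_j=\log(1-\ee^{-\varphi_j})-\log(1-\ee^{-\mu_j}),\qquad
\varphi_{j+1}=2\varphi_j-\Delta^2g_j .
\]
We claim that for $j\le J$ the function $\varphi_j$ is holomorphic on
$|\zeta-k|<R_j$ and satisfies $|\varphi_j-\mu_j|\le\mu_j/4$ there.

Assume this up to some $j<J$. The derivative of $\log(1-\ee^{-z})$ has modulus at
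most $1/\operatorname{Re}z$ in the right half-plane. Hence $|g_j|\le1/3$. By
\eqref{average} and Cauchy's estimate, $|\Delta^2g_j|\le2/(3d_j^2)$ on
$|\zeta-k|<R_{j+1}$. On this disk we therefore have
\[
\Bigl|\frac{\varphi_{j+1}}{\mu_{j+1}}-\frac{\varphi_j}{\mu_j}\Bigr|
\le\frac1{3d_j^2\mu_j}=\frac{2^{-j/2}}{48}.
\]
The sum of these bounds over all $j$ is less than $1/8$, which proves the claim.

By \eqref{Phi} and induction, $(\LL^ja)_i>0$ and
$x_i(\LL^ja)=\ee^{-\varphi_j(i)}$ at the integers with $|i-k|<R_j$. The first
assertions now follow from $1-\ee^{-3\mu/4}\ge\mu/2$ and $\ee^{-9/4}<1/9$. The
left side of \eqref{slope} is $g_j(k+1)-g_j(k-1)$. It is $O(1/V)$ by Cauchy's
estimate, since $|g_j|\le1/3$ on $|\zeta-k|<R_0/2$.
\end{proof}

In Theorem \ref{main} the iterates may become negative away from $k$. The
following lemma shows that this does no harm once the term at $k$ dominates the
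others.

\begin{lemma}\label{dominance}
Let $b$ be a real sequence with $b_k>0$, let $\lambda>0$, and let $\ell\ge0$ be
an integer. If
\begin{equation}\label{dom}
|b_{k+i}|\le b_k\lambda^i3^{-|i|}
\end{equation}
for all $|i|\le\ell$, then $(\LL^jb)_k>0$ for $0\le j\le\ell$.
\end{lemma}

\begin{proof}
We may assume that $b_k=\lambda=1$ and $\ell\ge1$. Then $(\LL b)_k\ge8/9$. For
$1\le|i|\le\ell-1$ we have
$|(\LL b)_{k+i}|\le2\cdot9^{-|i|}\le\frac89\,3^{-|i|}$. So $\LL b$ satisfies the
hypothesis with $\ell-1$ in place of $\ell$.
\end{proof}

To check \eqref{dom} when $S$ is small, we need an interpolation that is valid on
the whole range of indices.

\begin{lemma}\label{polynomial}
Suppose that $n=2k$, $\alpha=\beta=0$, $S\ge1$ and $V\ge V_1$. Let
$E_i=2^nw_i/\binom ni$. Then there is a polynomial $f$ with $f(i)=E_i$ for
$0\le i\le n$ and
\[
|f(\zeta)|\le E_k\,\ee^{1000S}\qquad(|\zeta-k|\le3k).
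\]
\end{lemma}

\begin{proof}
Let $q_\nu=2p_\nu-1$, so that $\sum q_\nu=0$ and $\sum q_\nu^2=4S$. Write
$\prod(1+q_\nu z)=\sum\delta_rz^r$. The number $E_i$ is the average of
$\prod(1+\epsilon_\nu q_\nu)$ over the sign vectors $\epsilon$ with $i$ plus
signs. Hence $E_i=\sum_r\delta_rK_r(i)$, where $K_r(i)$ is the average of
$\epsilon_1\cdots\epsilon_r$. These are the normalized Krawtchouk polynomials.
Multiplying by $\sum\epsilon_\nu=2i-n$ gives their recurrence
\[
(n-r)K_{r+1}(\zeta)=(2\zeta-n)K_r(\zeta)-rK_{r-1}(\zeta),\qquad K_0=1,\quad
0\le r<n .
\]
For $|\zeta-k|\le3k$ it yields $|K_r(\zeta)|\le(4n)^r(n-r)!/n!\le(4\ee)^r$.

Since $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$, we have
$|\prod(1+q_\nu z)|\le\exp(2S|z|^2)$. Cauchy's estimate on $|z|=8\ee$ gives
$|\delta_r|\le(8\ee)^{-r}\exp(128\ee^2S)$. Thus $f=\sum\delta_rK_r$ satisfies
$|f|\le2\ee^{946S}$ on the disk. Finally, $V\le k/2$ and
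$2^n/\binom nk\ge\sqrt{\pi k}$, so $E_k\ge1/2$ by Lemma \ref{saddle}.
\end{proof}

\section{Proofs of the Main Theorems}

We first prove Theorem \ref{global}, which needs only Lemmas
\ref{bounded}--\ref{doubling}. The last step of its proof is the familiar
persistence of small ratios; see \cite{CC,MS}, and \cite{LM,XZZ} for the local
form.

\begin{proof}[Proof of Theorem \ref{global}]
Let $M=M(2Q_0)$ be given by Lemma \ref{bounded}, and let $\eta$ be given by Lemma
\ref{perturb} for this $M$ and $L=0$. Take an integer $c\ge\max(4Q_0,3/\eta)$. We
claim that for each $0<k<n$ there is a $J_k$ such that
\begin{equation}\label{safe}
x_k(\LL^ja)<1\quad(0\le j\le J_k),\qquad x_k(\LL^{J_k}a)\le\tfrac19 .
\end{equation}
By \eqref{Sdef}, $S\ge\alpha(1-\bar p)^2+\beta\bar p^{\,2}\ge c/2\ge2Q_0$. If
$V\ge2Q_0$, then $Q\ge Q_0$, and \eqref{safe} follows from Lemma \ref{doubling}.
If $V<2Q_0$, then $\sigma_k(e)\le M$. For $0<i<n$ we have
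\begin{equation}\label{weights}
x_i(a)=x_i(e)\Bigl(1+\frac1{i+\alpha}\Bigr)\Bigl(1+\frac1{n-i+\beta}\Bigr).
\end{equation}
So $|x_i(a)-x_i(e)|\le3/c\le\eta$ for all $i$, and \eqref{safe} follows from
Lemma \ref{perturb}.

Now suppose that $a,\LL a,\dots,\LL^ja$ are positive. Then all the ratios of
$\LL^la$ with $l<j$ lie in $[0,1)$. By \eqref{Phi}, $x_k(\LL^la)\le1/9$ implies
$x_k(\LL^{l+1}a)\le1/64$ for such $l$. Together with \eqref{safe}, this shows
that $x_k(\LL^ja)<1$ for every $k$. Hence $\LL^{j+1}a$ is positive, and the
theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Up to a constant factor, differentiating $\sum\binom niE_iz^i$ deletes $E_0$ from
the sequence of means, and reversing the polynomial reverses the sequence. Both
operations preserve real-rootedness. The theorem involves only
$E_{k-m},\dots,E_{k+m}$, so we may assume that $n=2k$ and $m=k$. We use Section 3
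with $\alpha=\beta=0$. Thus $V+S=k/2$.

Since $E$ is log-concave, induction on $j$ gives
\begin{equation}\label{trivial}
|(\LL^jE)_i|\le\tfrac12(2E_i)^{2^j}.
\end{equation}
Let $Q_1\ge Q_0$ be a large absolute constant, to be fixed in Case 2. The
constant $C$ is chosen after $Q_1$. Note that \eqref{margin} forces
$k\ge\sqrt C$.

In each case we find a $J$ such that $(\LL^jE)_k>0$ for $j\le J$. We then put
\[
b=\LL^JE,\qquad \lambda=(b_{k+1}/b_{k-1})^{1/2},
\]
and prove \eqref{dom} for $|i|\le k-J$. Lemma \ref{dominance} then gives the
theorem. The following remark takes care of small $|i|$. If $b_{k+i}>0$ and
$x_{k+i}(b)\le1/9$ for $|i|\le L$, where $L\ge1$, then \eqref{dom} holds for
$|i|\le L$. Indeed, $b_{k\pm1}\lambda^{\mp1}/b_k=x_k(b)^{1/2}\le1/3$, and $b$ is
log-concave in this range.

\medskip
\noindent\emph{Case 1: $V<2Q_1$.}
By Lemma \ref{bounded}, $\sigma_k(e)\le M=M(2Q_1)$. Let $\kappa=1/(2M+4)$. Choose
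$L\ge1$ so that
\[
\prod_{s=1}^{L-1}\prod_{l=1}^{s}\Bigl(1-\frac1{2(M+l+1)}\Bigr)
\le\Bigl(\frac{\kappa^2}6\Bigr)^L .
\]
This is possible because the inner product tends to $0$ as $s\to\infty$. Take $J$
and $\eta$ from Lemma \ref{perturb}. By \eqref{weights},
$|x_i(E)-x_i(e)|\le8/k$ for $|i-k|\le k/2$. So Lemma \ref{perturb} applies to $E$
if $C$ is large. It gives $(\LL^jE)_k>0$ for $j\le J$, and \eqref{dom} for
$|i|\le L$.

Multiply $E$ by a geometric sequence so that $E_{k-1}=E_{k+1}$. Then
$E_{k\pm1}\le E_k$, and Lemma \ref{perturb} with $j=0$ shows that
$E_{k\pm L}\le E_k(\kappa^2/6)^L$. By log-concavity,
$E_{k+i}\le E_k(\kappa^2/6)^{|i|}$ for $|i|\ge L$. Hence \eqref{trivial} gives
\[
|b_{k+i}|\le\bigl(E_k(\kappa^2/3)^{|i|}\bigr)^{2^J},\qquad |i|\ge L.
\]
On the other hand, \eqref{product} and Lemma \ref{perturb} give
$(\kappa E_l)^{2^J}\le b_l\le E_l^{2^J}$ for $l=k-1,k,k+1$. Thus
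$\lambda^{\pm1}\ge\kappa^{2^J/2}$, and for $i\ne0$ we get
\[
b_k\lambda^i3^{-|i|}\ge\bigl(E_k(\kappa^{3/2}/3)^{|i|}\bigr)^{2^J}.
\]
So \eqref{dom} holds for $|i|\ge L$ as well.

\medskip
\noindent\emph{Case 2: $V\ge2Q_1$.}
Here we normalize $E_i=2^nw_i/\binom ni$, which is a constant multiple of $a_i$.
If $S<2Q_1$, then $V\ge k/4$ and $\mu\le2Q_1/V^2$. By \eqref{hsecond} and
\eqref{average}, we would have
\[
1-x_k(E)\le-\Delta^2h(k)\le\frac{16(3Q_1+C_1)}{k^2},
\]
which contradicts \eqref{margin} for large $C$. Therefore $S\ge2Q_1$ and
$Q\ge Q_1$.

Take $J$ from Lemma \ref{doubling}, and let $\ell=\lfloor\rho V/5\rfloor$. For
large $Q_1$ we have $\ell\ge\rho V/6$. Lemma \ref{doubling} gives $(\LL^jE)_k>0$
for $j\le J$, and \eqref{dom} for $|i|\le2\ell$. By \eqref{product} and Lemmas
\ref{saddle} and \ref{doubling},
\[
2^{-J}\log b_k\ge\log E_k+\log\frac\mu2,\qquad 2^{-J}\log\lambda=O(1/V),\qquad
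2^{-J}\le\frac1V .
\]
Hence there is an absolute constant $A$, independent of $Q_1$, such that
\eqref{dom} for the remaining $i$ follows from
\begin{equation}\label{goal}
2^{-J}\log|b_{k+i}|\le\log E_k+\log\mu-\frac{A|i|}{V},\qquad
2\ell\le|i|\le k-J .
\end{equation}

For large $Q_1$, \eqref{hsecond} and \eqref{hfirst} give
\[
h(k\pm\ell)-h(k)\le\frac{C_1\ell}V-\frac7{16}\mu\ell^2
\le-\frac{\rho Q}{20}\cdot\frac\ell V .
\]
Since $E$ is log-concave, it follows that
\begin{equation}\label{decay}
\log E_{k+i}\le\log E_k-\frac{\rho Q}{20}\cdot\frac{|i|}V,\qquad
\ell\le|i|\le k .
\end{equation}
We have $\mu\ge V^{-2}$, and $|i|/V\ge\rho/3$ in \eqref{goal}. So there is an
absolute constant $A'$, independent of $Q_1$, such that \eqref{trivial} and
\eqref{decay} imply \eqref{goal} whenever $Q\ge A'\log V$.

It remains to treat the case $Q<A'\log V$. For large $Q_1$ we then have $Q<V/2$,
that is, $S<V$. Consequently
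\[
\frac k4<V\le\frac k2,\qquad 2Q_1\le S\le2Q\le2A'\log k,\qquad
\ell\ge\frac{\rho k}{24}.
\]
With $\gamma=\rho^2/240$, the bound \eqref{decay} gives
\begin{equation}\label{small}
E_{k+i}\le E_k\ee^{-\gamma S},\qquad \ell\le|i|\le k .
\end{equation}
We shall extend this bound to complex disks. Let $f$ be the polynomial of Lemma
\ref{polynomial}, and put
\[
\varepsilon=\exp(-21000/\gamma),\qquad D=\lfloor\gamma S/10\rfloor .
\]
For large $Q_1$ we have $\gamma S/20\le D\le\varepsilon k\le\ell$.

Fix $i$ as in \eqref{goal}. Take $D$ integer nodes in arithmetic progression,
starting at $k+i$ and moving towards $k$, with step
$s=\lfloor\varepsilon k/D\rfloor\ge\varepsilon k/(2D)$. The bound \eqref{small}
holds at every node. Let $|\zeta-k-i|\le\varepsilon k$, so that $\zeta$ is within
$2\varepsilon k$ of every node. The sum of the moduli of the Lagrange basis
polynomials at $\zeta$ is at most
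\[
\sum_{l=0}^{D-1}\frac{(2\varepsilon k/s)^{D-1}}{l!\,(D-1-l)!}
\le\frac{(8D)^{D-1}}{(D-1)!}\le(8\ee)^D\le\ee^{\gamma S/3}.
\]
Now apply Hermite's integral formula for the interpolation error on the circle
$|z-k|=3k$. This circle is at distance at least $2k$ from the nodes and at least
$k$ from $\zeta$. So the error is at most
$3\varepsilon^DE_k\ee^{1000S}\le3E_k\ee^{-50S}$. For large $Q_1$ we conclude that
\begin{equation}\label{disk}
|f(\zeta)|\le E_k\ee^{-\gamma S/2},\qquad |\zeta-k-i|\le\varepsilon k .
\end{equation}

Let $f_0=f$ and $f_{j+1}(\zeta)=f_j(\zeta)^2-f_j(\zeta-1)f_j(\zeta+1)$. Then
$b_{k+i}=f_J(k+i)$, because $|i|\le k-J$. We may write
\[
f_{j+1}(\zeta)=\bigl(f_j(\zeta+1)-f_j(\zeta)\bigr)
\bigl(f_j(\zeta)-f_j(\zeta-1)\bigr)-f_j(\zeta)\,\Delta^2f_j(\zeta).
\]
Put $d_j=\varepsilon k\,2^{-j/4}/13$, $r_0=\varepsilon k$ and
$r_{j+1}=r_j-2d_j$. All the $r_j$ are positive. Since $2^J\le6/\mu\le6k^2$ and
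$k\ge Q_1$ is large, $d_j\ge1$ for $j<J$. Let $M_j$ be the maximum of $|f_j|$ on
$|\zeta-k-i|\le r_j$. Cauchy's estimates give $M_{j+1}\le3M_j^2/d_j^2$. Together
with \eqref{disk}, this yields
\begin{align*}
2^{-J}\log|b_{k+i}|
&\le\log M_0+\sum_{j<J}2^{-j-1}\log\frac3{d_j^2}\\
&\le\log E_k-\frac{\gamma S}2-2(1-2^{-J})\log k+O(1)\\
&\le\log E_k+\log\mu-\frac{\gamma S}2+O(1).
\end{align*}
In the last step we used $2^J\ge V>k/4$ and $\mu\ge k^{-2}$. The implied constant
does not depend on $Q_1$. Since $|i|/V\le4$ and $S\ge2Q_1$, we obtain
\eqref{goal} by fixing $Q_1$ large enough. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLP}]
(i) By the theorem of P\'olya and Schur \cite{PS}, the Jensen polynomial
$\sum_i\binom{2k}i\gamma_iz^i$ has only real nonpositive zeros. It is therefore a
limit of polynomials of degree $2k$ with positive coefficients and only real
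zeros. These eventually satisfy \eqref{margin}. Apply Theorem \ref{main} and pass
to the limit.

(ii) Write the function as $z^c\sum\psi_iz^i$. The second factor lies in
$\mathcal{LP}^+$, so $\psi$ is a termwise limit of real-rooted sequences $e$,
unless it is zero. In Theorem \ref{global} take $\alpha=c$, multiply $a_i$ by
$\beta^i/\Gamma(n+\beta+1)$, and let $\beta\to\infty$. This shows that
$\{(i+c)!\,e_i\}$ is infinitely log-concave. Each term of each iterate is a
polynomial in finitely many terms of the sequence. Hence
$\gamma_{i+c}=(i+c)!\,\psi_i$ is infinitely log-concave too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMD}]
We may assume that $\det(A+zB)$ is not identically zero. It has nonnegative
coefficients and only real zeros. It vanishes at $0$ to some order $\alpha\ge c$,
and its degree is $N-\beta$ with $\beta\ge c$. So it equals
$z^\alpha\sum_{i=0}^ne_iz^i$, where $n=N-\alpha-\beta$ and $e$ is real-rooted.
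Then $N!\,D_{i+\alpha}$ is the sequence \eqref{padded}, and the other $D_i$
vanish.
\end{proof}

\section{A Conjecture}

We do not know the least admissible values of $C$ and $c$. The examples in the
introduction show only that $C\ge2$ and $c\ge4$.

Theorem \ref{halving} suggests a monotonicity property of all the Toeplitz minors
of Section 2. For a real-rooted sequence, $0<k<n$ and $r\ge1$, let
\[
\sigma_k^{(r)}=\frac{X(k,r)}{1-X(k,r)}
=\frac{T_r(k-1)\,T_r(k+1)}{T_{r-1}(k)\,T_{r+1}(k)} .
\]
Since $T_1=e$ and $T_2=\LL e$, Theorem \ref{halving} states that
$2\sigma_k^{(2)}\le\sigma_k^{(1)}$.

\begin{conj}
For every real-rooted sequence and every $0<k<n$, the sequence
$\{r\sigma_k^{(r)}\}_{r\ge1}$ is nonincreasing.
\end{conj}

For the binomial coefficients we have $r\sigma_k^{(r)}=k(n-k)/(n+r)$. The
conjecture holds in this case, and it is sharp as $n\to\infty$. It also holds for
$n=2$, where
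\[
r\sigma_1^{(r)}=\frac{r\sinh^2\theta}{\sinh(r\theta)\,\sinh((r+2)\theta)},\qquad
\frac{y_1}{y_2}=\ee^{2\theta}.
\]

\end{document}
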